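\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}

\title{Optimal Parallel Approximate Counting\\ in Any Fixed Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulated annealing estimates the partition ratio $Q$ of a Gibbs distribution from samples, given a bound $q$ on $\log Q$ and a bound $h$ on the mean Hamiltonian. Harris, Kolmogorov, Liu, Yin and Zhang reached relative error $\eps$ with $O(q\eps^{-2}\log h)$ samples in three rounds. Guo, Liu, Yang, Yin and Zhang then did so in one round, and showed that this is optimal in the worst case when $\log h\le q$.

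We determine the sample complexity, up to a constant factor, for every fixed number $r$ of rounds and all $q,h,\eps$. Unless $h$ is doubly exponential in $q$, it is
\[
\Theta\bigl(q\eps^{-2}\min\{q,\log h\}+q(\eps^{-2}\log h)^{1/r}\bigr).
\]
We also give a three-round algorithm that is optimal on each individual instance, up to an additive $\tilde O((q\log h)^{2/3})$ samples. For integer-valued Hamiltonians with $\log^2q\le h\le e^q$, the same method yields the tight adaptive bound $\Theta(\eps^{-2}q\log(1+h^2/q))$.
\end{abstract}

\section{Introduction}

Approximate counting is most often carried out by reduction to sampling~\cite{JVV86}. On a parallel machine such a reduction has two costs: the number of samples, and the number of rounds in which they are requested. This paper determines how the two trade against each other for Gibbs distributions.

We use the model of Harris, Kolmogorov, Liu, Yin and Zhang~\cite{HKL26}. An instance consists of an interval $[\bmin,\bmax]$ and finitely many nonzero weights $c_x>0$, indexed by the values $x\in\{0\}\cup[1,\infty)$ of a Hamiltonian. It defines
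\[
Z(\beta)=\sum_x c_xe^{\beta x},\qquad \mu_\beta(x)=\frac{c_xe^{\beta x}}{Z(\beta)},\qquad Q=\frac{Z(\bmax)}{Z(\bmin)}.
\]
If $c_0>0$ then $\bmin=-\infty$ is allowed, with $Z(-\infty)=c_0$. An algorithm is told the interval and two numbers $q,h\ge2$ such that
\[
\log Q\le q,\qquad \E_{X\sim\mu_{\bmax}}[X]\le h.
\]
It may request independent samples from $\mu_\beta$ for any $\beta\in[\bmin,\bmax]$. With probability at least $0.7$, it must return $Q$ to relative error $\eps\in(0,1/10]$. Logarithms are natural, and we write $\ell=\log h$.

\subsection{Estimating the Partition Ratio in $r$ Rounds}

In an $r$-round algorithm the queries come in $r$ batches, each of which may depend on the answers to earlier batches. Let $N_r$ be the least worst-case expected number of samples of such an algorithm, and put
\[
N_*=q\eps^{-2}\min\{q,\ell\}.
\]

Adaptive annealing was introduced in~\cite{SVV09}. The Tootsie Pop Algorithm (TPA)~\cite{HS10} and the paired product estimator (PPE)~\cite{Hub15} led to algorithms with $O(N_*)$ samples~\cite{Kol18,HK24}, which need about $q$ rounds. The main theorems of~\cite{HKL26} are $N_1=O(q\eps^{-2}\ell^2)$ and $N_3=O(q\eps^{-2}\ell)$. Guo, Liu, Yang, Yin and Zhang~\cite{GLY26} improved both to $N_1=O(\eps^{-2}\min\{q\ell,e^q\})$. For large $q$ and $h$, they proved that this is tight for one round, and that every algorithm needs $\Omega(N_*)$ samples.

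Thus adaptivity does not help in the worst case when $\ell\le q$. When $\ell>q$, as for a Hamiltonian that ranges over many scales, one round and unlimited adaptivity can be exponentially far apart. To our knowledge, no better upper or lower bound was known for any constant $r\ge2$. Our first result settles this question.

\begin{theorem}\label{thm:simple}
For every fixed $r\ge1$,
\[
N_r=\begin{cases}
\Theta\bigl(N_*+q(\eps^{-2}\log h)^{1/r}\bigr)&\text{if }\log\log h\le q/2,\\[2pt]
\Theta\bigl(N_*+(\eps^{-2}e^q)^{1/r}\bigr)&\text{if }\log\log h\ge q.
\end{cases}
\]
Both upper bounds hold for all $h$.
\end{theorem}

For example, if $\log h=q^2$ then two rounds reduce the number of samples from $\Theta(q^3\eps^{-2})$ to the optimal $\Theta(q^2\eps^{-2})$. Theorem~\ref{thm:simple} is a special case of a formula that also covers the transition between the two regimes.

\begin{theorem}\label{thm:main}
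Let $y=\log(2q+\eps^{2r-2}\ell)$ and $s=\max\{0,\,q-\log(y\ell)\}$, and let
\[
S=\Bigl(\eps^{-2}\,e^{q-s}\,(1+s/r)^{r-1}\,(1+s/y)\Bigr)^{1/r}.
\]
There are absolute constants $c,C>0$ such that, for all $q,h,\eps$ and $r$,
\[
c\,(N_*+S)\le N_r\le C\,(N_*+rS).
\]
\end{theorem}

When $r$ grows with the input, a factor $r$ remains between these bounds, and we do not close it. It does not affect the order of the number of rounds needed.

\begin{corollary}\label{cor:rounds}
There is an absolute constant $C$ such that, for every budget $N\ge CN_*$, the least $r$ with $N_r\le N$ is
$\Theta\bigl(1+\min\{q,\log\log h\}/\log N\bigr)$.
\end{corollary}

\subsection{Instance Optimality and Applications to Counting}

When $\ell\le q$, the bound $q\eps^{-2}\ell$ can only be improved by looking beyond the worst case. Define the \emph{annealing distance} $D$ of an instance as the least number of steps in a sequence from $\bmax$ down to $\bmin$ in which consecutive distributions $\mu_\beta$ are within total variation distance $1/2$. It is a coarse version of the length of the annealing path, whose role in annealed sequential Monte Carlo is studied in~\cite{SBCD24}.

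\begin{theorem}\label{thm:instance}
Let $R=q\log h$.
\begin{enumerate}
\item[(a)] For every $r\ge2$ there is an $r$-round algorithm, which is not told $D$, whose expected number of samples is $O(D^2\eps^{-2}+r^2R^{2/r}\log^2R)$.
\item[(b)] Every correct algorithm draws $\Omega((D-1)^2\eps^{-2})$ samples in expectation on \emph{every} instance. This holds with any number of rounds, and even if the algorithm is told the support of $c$.
\end{enumerate}
\end{theorem}

We always have $D^2\eps^{-2}=O(N_*)$. So the case $r=3$ contains the three-round theorem of~\cite{HKL26}, and improves on it and on the sample bound of~\cite{GLY26} whenever $D^2=o(q\log h)$. For the hard-core, monomer-dimer and ferromagnetic Ising models it saves a factor $\log n$ (Section~\ref{sec:apps}).

For integer-valued Hamiltonians bounded by $h$, Harris and Kolmogorov~\cite{HK24} proved the upper bound $O(\eps^{-2}h^2\log h+h\log q)$ and the lower bound $\Omega(\eps^{-2}\min\{q,h^2\})$. We remove the logarithmic gap, except for very small $h$.

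\begin{corollary}\label{cor:integer}
For integer-valued Hamiltonians and $\log^2q\le h\le e^q$, the optimal adaptive sample complexity is $\Theta(\eps^{-2}q\log(1+h^2/q))$. If also $h\ge q^{\Omega(1)}$, then a constant number of rounds attains it.
\end{corollary}

Table~\ref{tab} summarizes the upper bounds.

\begin{table}[ht]
\centering\small
\caption{Samples and rounds, for fixed $r$}\label{tab}
\begin{tabular}{ccc}
\toprule
Result&Samples&Rounds\\
\midrule
\cite{HS10,Hub15,Kol18,HK24}&$O(N_*)$&$\tilde O(q)$\\
\cite{HKL26}&$O(q\eps^{-2}\log^2h)$&$1$\\
\cite{HKL26}&$O(q\eps^{-2}\log h)$&$3$\\
\cite{GLY26}&$O(\eps^{-2}\min\{q\log h,e^q\})$&$1$\\
Theorem~\ref{thm:simple}&$O(N_*+q(\eps^{-2}\log h)^{1/r})$&$r$\\
Theorem~\ref{thm:simple}&$O(N_*+(\eps^{-2}e^q)^{1/r})$&$r$\\
Theorem~\ref{thm:instance}&$O(D^2\eps^{-2})+\tilde O((q\log h)^{2/3})$&$3$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Roadmap}

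Section~\ref{sec:ppe} sets up the estimator used in the last round. Section~\ref{sec:tpa} proves the upper bound of Theorem~\ref{thm:main}, by simulating the TPA process exactly on all but a small part of the parameter range. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:instance} treats the annealing distance, and Section~\ref{sec:apps} gives applications. Elementary facts are proved in Appendix~\ref{sec:facts}.

Throughout, we use the parameter $t=\bmax-\beta\in[0,T]$, where $T=\bmax-\bmin$. We write
\[
\nu_t=\mu_{\bmax-t},\qquad \phi(t)=\log\frac{Z(\bmax)}{Z(\bmax-t)},\qquad \pi_t(x)=\Prob_{X\sim\nu_t}[X\ge x],
\]
and we write $\E_t,\Var_t$ for moments under $\nu_t$. So $\phi(0)=0$ and $\phi(T)=\log Q$. An interval $[a,b]$ has \emph{width} $\phi(a,b)=\phi(b)-\phi(a)$, and its \emph{curvature} and \emph{length} are
\[
\kappa(a,b)=2\phi\Bigl(\frac{a+b}2\Bigr)-\phi(a)-\phi(b),\qquad \len(a,b)=\log\frac{b+q/h}{a+q/h}.
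\]
By Fact~\ref{f:tail}, in all upper bounds we may assume $T\le q$ and aim for relative error $\eps/2$ with probability $0.8$. Then $\len(0,T)\le\log(1+h)\le2\ell$.

\section{The Paired Product Estimator and the Geometric Schedule}\label{sec:ppe}

A \emph{schedule} is a partition of $[0,T]$ into intervals $I$, each with a sample count $n_I\ge1$. For $I=[a,b]$, let $U_I$ be the average of $e^{(b-a)X/2}$ over $n_I$ samples from $\nu_b$. Let $V_I$ be the average of $e^{-(b-a)X/2}$ over $n_I$ samples from $\nu_a$. The PPE returns $\prod_IU_I/\prod_IV_I$, and it takes one round. We define the \emph{variance} of the schedule to be
\[
v=\sum_I\frac{e^{\kappa(I)}-1}{n_I}.
\]

\begin{lemma}[{following \cite{Hub15}}]\label{lem:ppe}
If $v\le10^{-4}\eps^2$, then the PPE has relative error at most $\eps/2$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:basic}, $\E U_I/\E V_I=e^{\phi(a,b)}$, and both $U_I$ and $V_I$ have relative variance $(e^{\kappa(I)}-1)/n_I$. So the ratio of the expectations of the two products is $Q$, and each product has relative variance at most $e^v-1\le2v$. By Chebyshev's inequality, each is within a factor $1\pm\eps/5$ of its mean with probability at least $0.995$.
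\end{proof}

Multiplying all counts by a constant divides $v$ by that constant. It therefore suffices to find a schedule that has $v=O(\eps^2)$ with probability $0.9$.

Geometric schedules go back to~\cite{BSVV08}, and the bound on their total variance is the main idea of~\cite{GLY26}. We need a local form of that bound. For $\rho,\sigma\in(0,1]$, let $\texttt{Geometric}(\rho,\sigma)$ cut an interval $[a,b]$ at the points $a+\delta(e^{i\sigma}-1)$, $i\ge1$, that lie inside it, where $\delta=\rho(a+q/h)$. Each piece gets count $1$.

\begin{lemma}\label{lem:geom}
$\texttt{Geometric}(\rho,\sigma)$ cuts $[a,b]$ into at most $1+\sigma^{-1}(\len(a,b)+\log(1/\rho))$ pieces. If it is applied to non-overlapping intervals of total width $W$, then the curvatures of all the pieces sum to at most $\sigma(W+2\rho q)$.
\end{lemma}
\begin{proof}
The first claim holds because $1+(b-a)/\delta\le\rho^{-1}e^{\len(a,b)}$. A piece $[t,t']$ has $t'-t\le2\sigma(t-a+\delta)$. So Fact~\ref{f:basic} gives
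\[
\kappa(t,t')\le\frac{t'-t}2\bigl(\phi'(t)-\phi'(t')\bigr)\le\sigma\int_t^{t'}\bigl((u-a)+\rho(u+q/h)\bigr)\,|\phi''(u)|\,du.
\]
Integration by parts gives $\int_a^b(u-a)|\phi''|\le\phi(a,b)$ and $\int_0^T(u+q/h)|\phi''|\le\phi(T)+\frac qh\phi'(0)\le2q$. Now sum over the pieces.
\end{proof}

Applying $\texttt{Geometric}(1,\eps^2/q)$ to $[0,T]$ recovers the bound $N_1=O(q\eps^{-2}\ell)$ of~\cite{GLY26}. This is the upper bound of Theorem~\ref{thm:main} when $\ell\le q$.

\section{Running the TPA Process in $r$ Rounds}\label{sec:tpa}

In this section we prove $N_r=O(q^2\eps^{-2}+rS)$, which is the upper bound of Theorem~\ref{thm:main} when $\ell>q$.

A \emph{jump} from $a$ is the point $a+\eta/X\in(a,\infty]$, where $X\sim\nu_a$ and $\eta$ is an independent unit exponential. It lands beyond $b$ with probability $\E_ae^{-(b-a)X}=e^{-\phi(a,b)}$. This is the observation behind TPA~\cite{HS10}, which chains jumps to produce a Poisson process with intensity $d\phi$. We use simultaneous jumps to take many steps of such a process in one round.

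\begin{algo}[$\texttt{Probe}(a,b,m)$, for $m\ge2$]
Draw $m$ independent jumps from $a$, and sort them as $\tau_m\le\dots\le\tau_2\le\tau_1$. For each $i\ge2$ with $\tau_i<b$, \emph{mark} $\tau_i$ independently with probability $2/i$. The probe \emph{stops} at $\tau=\min\{\tau_2,b\}$, and it \emph{scans} $(a,\tau]$.
\end{algo}

\begin{lemma}\label{lem:probe}
The marks of a probe are distributed as the points of a Poisson process with intensity $2\,d\phi$, observed from $a$ up to a randomized stopping time $\tau$. If $\tau<b$ then $\tau$ is marked. Moreover,
\[
\E\bigl[e^{-\phi(a,\tau)};\ \tau<b\bigr]\le\frac2{m+1}.
\]
\end{lemma}
\begin{proof}
Move right from $a$. While $i\ge2$ jumps have not yet landed, the next landing occurs with intensity $i\,d\phi$, by memorylessness. Marked landings thus have intensity $2\,d\phi$ whatever the value of $i$, and unmarked ones have intensity $(i-2)\,d\phi$. This proves the first two claims. The width $\phi(a,\tau)$ is a sum of independent exponentials of rates $m,\dots,2$, truncated at $\phi(a,b)$. Finally, $\prod_{i=2}^m\frac i{i+1}=\frac2{m+1}$.
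\end{proof}

The algorithm maintains a set of \emph{open} intervals, which have not yet been scanned. Short probes shrink their lengths, and long probes reduce their total width. Let $k_j$ be their number and $W_j$ their total width after round $j$. Put $K_j=k_1+\dots+k_j$, and abbreviate $k=k_{r-1}$, $W=W_{r-1}$ and $K=K_{r-1}$.

\begin{algo}[$\texttt{RoundTPA}(r)$]\label{alg:main}
Set $n=\lceil36S\rceil$ and $W^*=\min\{q,s+2y\}$. Initially only $[0,T]$ is open, so $k_0=1$.
\begin{enumerate}
\item In each round $j=1,\dots,r-1$ with $k_{j-1}\ge1$, set $m=\max\{30,\lceil n/k_{j-1}\rceil\}$. Treat all open intervals $[a,b]$ in parallel, as follows.
\begin{enumerate}
\item Choose $a=a_0<\dots<a_m=b$ so that the pieces have equal length. Run the \emph{long} probe $\texttt{Probe}(a,b,m)$ and the \emph{short} probes $\texttt{Probe}(a_i,a_{i+1},2)$ for $1\le i<m$.
\item If the long probe stops at $\tau$, discard the short probes with $a_i\le\tau$, and their marks.
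\item Replace $[a,b]$ by its \emph{children}. Each remaining probe that stopped before its right end, at a point $\tau'\in[a_i,a_{i+1})$, contributes the child $[\tau',a_{i+1}]$.
\end{enumerate}
\item Cut $[0,T]$ at all marks and at the endpoints of the $k$ open intervals. Call the resulting intervals \emph{closed} if they are not open, and give them count $\lceil q/\eps^2\rceil$.
\item If $K\ge11s$, give each open interval count $\lceil n/k\rceil$. Otherwise apply $\texttt{Geometric}(W^*/q,\ \eps^2/W^*)$ to each open interval.
\item In round $r$, run the PPE with all counts multiplied by a large constant.
\end{enumerate}
\end{algo}

\begin{proposition}\label{prop:closed}
We have $\E K\le2q$. The expected number of closed intervals is $O(q)$, and their expected contribution to $v$ is $O(\eps^2)$.
\end{proposition}
\begin{proof}
List the retained probes round by round, and from left to right within a round. Whether a probe is retained depends only on earlier probes in the list, and it scans a stretch that none of them scanned. By Lemma~\ref{lem:probe} and the strong Markov property, we can therefore answer all of them from a single Poisson process $\Pi$ on $[0,T]$ with intensity $2\,d\phi$. The marks are then exactly the points of $\Pi$ in the scanned region.

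Each child starts at a different mark, so $K\le|\Pi|$, and $\E|\Pi|\le2q$. There are at most $1+2|\Pi|$ closed intervals, and each lies in a gap of $\Pi$. The gap that starts at $0$, or at a given point of $\Pi$, has width dominated by an exponential $\xi$ of rate $2$, and $\E[e^\xi-1]=1$. Curvature is at most width, and $x\mapsto e^x-1$ is superadditive. So the sum of $e^{\kappa(I)}-1$ over the closed intervals has expectation at most $1+2q$.
\end{proof}

The next estimate says that a run which leaves anything open has used up width about $\log n$ per round, plus a constant for each child it created.

\begin{proposition}\label{prop:potential}
$\E\bigl[k\cdot1.1^{K}e^{W}\bigr]\le e^q\,(36/n)^{r-1}$.
\end{proposition}
\begin{proof}
Condition on the first $j-1$ rounds, and suppose $k_{j-1}\ge1$. For an open interval $J$, let $\zeta$ be the width scanned in $J$ during round $j$, let $\chi$ be its number of children, and put $Y_J=e^{-\zeta}\,1.5^{\chi}$.

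A retained short probe on a piece of width $w$ contributes to $Y_J$ an independent factor with mean
\[
e^{-2w}e^{-w}+1.5\int_0^w2e^{-2x}e^{-x}\,dx=1.
\]
We have $\chi\ge1$ exactly when the long probe stops before $b$. So Lemma~\ref{lem:probe} gives $\E[Y_J;\chi\ge1]\le3/m$. Since $Y_J\le1$ when $\chi=0$, also $\E Y_J\le1+3/m\le1.1$. The variables $Y_J$ are independent, and $k_j\ge1$ requires $\chi\ge1$ for some $J$. Hence
\[
\E\bigl[1.5^{k_j}e^{W_j};\ k_j\ge1\bigr]\le e^{W_{j-1}}\cdot k_{j-1}\cdot\frac3m\cdot1.1^{k_{j-1}}\le\frac3n\,k_{j-1}^2\,1.1^{k_{j-1}}e^{W_{j-1}}.
\]

Let $\Psi_j=k_j^2\,1.1^{k_j+K_j}e^{W_j}$. Because $x^2\,1.21^x\le12\cdot1.5^x$ for $x\ge0$, the conditional expectation of $\Psi_j$ is at most $(36/n)\Psi_{j-1}$. This also holds when $k_{j-1}=0$. The claim follows from $\Psi_0\le1.1e^q$ and $\Psi_{r-1}\ge1.1\,k\cdot1.1^Ke^W$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
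Round $j<r$ uses at most $3k_{j-1}m\le3n+90k_{j-1}$ samples. By Proposition~\ref{prop:closed}, these rounds and the closed intervals together cost $O(rS+q^2\eps^{-2})$ in expectation. It remains to treat the open intervals, so assume $k\ge1$.

\emph{Case $K\ge11s$.} The counts of the open intervals sum to at most $n+k$. Their contribution to $v$ is at most $ke^W/n$, and $1.1^K\ge e^s$. By Proposition~\ref{prop:potential}, the expectation of this contribution on the present event is at most $e^{q-s}36^{r-1}/n^r\le\eps^2$.

\emph{Case $K<11s$.} Here $s>0$, so $e^{q-s}=y\ell$ and $S^r=\eps^{-2}\ell(s+y)(1+s/r)^{r-1}$. In particular $S^r\ge\eps^{-2}y\ell$. Proposition~\ref{prop:potential} gives
\[
\E[e^W;\ k\ge1]\le\frac{e^q}{S^{r-1}}\le e^s\bigl(y\,\ell\,\eps^{2r-2}\bigr)^{1/r}\le e^{s+2y}.
\]
Also $W\le q$ and $W^*\ge1$. So $W\le W^*+5\le6W^*$, except with probability $0.01$. In that case the geometric pieces have total curvature at most $8\eps^2$ by Lemma~\ref{lem:geom}, and they contribute $O(\eps^2)$ to $v$.

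Round $j$ divides lengths by at least $n/k_{j-1}$. By the AM--GM inequality, the open intervals have total length at most
\[
2\ell\,\frac{k_1\cdots k_{r-1}}{n^{r-1}}\le2\ell\Bigl(\frac{22s}{rn}\Bigr)^{r-1}\le2\ell\Bigl(\frac s{rS}\Bigr)^{r-1}.
\]
Now use Lemma~\ref{lem:geom}, with $W^*\log(q/W^*)\le q$ and $W^*\le2(s+y)$. The number of geometric pieces is at most $k(1+q\eps^{-2})+4S$.

So the expected cost is $O(rS+q^2\eps^{-2})$. By Markov's inequality, $v=O(\eps^2)$ with probability $0.9$, and Lemma~\ref{lem:ppe} completes the proof.
\end{proof}

\section{The Lower Bound for $r$ Rounds}\label{sec:lower}

The main task of this section is the following statement.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ such that $N_r=\Omega(S)$ whenever $\ell\ge q$ and $S\ge C_0q^2\eps^{-2}$.
\end{theorem}

We hide a few sharp phase transitions inside nested arithmetic progressions of mild ones. As in lower bounds for parallel comparison problems~\cite{Val75}, each round uncovers only one more level. The last round must then measure sharp transitions whose positions are still unknown.

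\subsection{Cell Instances}

Take $\bmax=0$ and $\bmin=-\infty$. A query at $t=\infty$ always returns $0$, so we ignore such queries. Let $\Lambda$ exceed a sufficiently large constant. Each of the \emph{cells} $1,\dots,L$ is either empty or \emph{occupied} by a pair $(v_i,w_i)\in[0,\Lambda/2]\times[\log2,\Lambda]$. An occupied cell $i$ contributes the \emph{atom}
\[
x_i=he^{-i\Lambda-v_i},\qquad\text{with}\qquad c_{x_i}=\exp\Bigl(\sum_{j\ge i\text{ occupied}}w_j\Bigr).
\]
After the sum is taken, we add a final occupied cell $L+1$ that holds the atom $0$, with $c_0=1$. Each atom has at least twice the weight of the next one. So the instance is valid for $q$ and $h$ provided that
\begin{equation}\label{eq:valid}
(L+1)\Lambda\le\ell\qquad\text{and}\qquad\log2+\sum_iw_i\le q.
\end{equation}
If $x_i'$ denotes the next atom below $x_i$, then $x_i'\le e^{-\Lambda/2}x_i$, and
\[
z_i:=\log\frac{\nu_t(x_i)}{\nu_t(x_i')}=w_i-t(x_i-x_i').
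\]

The \emph{home cell} $i^*$ of a query $t$ is the largest $i\in\{1,\dots,L\}$ with $e^{i\Lambda}\le ht$, or $0$ if there is none. For $i<i^*$ we have $tx_i\ge e^{(i^*-i-1/2)\Lambda}$. Since $\Lambda$ is large,
\begin{equation}\label{eq:home}
z_i\le-2(i^*-i)\Lambda\quad\text{for }i<i^*,\qquad\qquad tx_i\le1\quad\text{for }i>i^*.
\end{equation}
Note also that if an atom $x$ has $tx\le1$, then the $j$th atom below $x$ has probability at most $e\,2^{-j}\nu_t(x)$.

The \emph{window of radius} $\rho\ge1$ runs from cell $i^*-\rho$ to the $\rho$th occupied cell after $i^*$, truncated at the ends of the array. The following lemma is a decomposition of the kind introduced by Kalikow~\cite{Kal90}.

\begin{lemma}\label{lem:local}
A sample from $\nu_t$ can be drawn jointly with a random radius that exceeds $\rho$ with probability at most $8\cdot2^{-\rho}$. The probability of an outcome (radius $\rho$, sample $x$) depends only on $t$ and on the contents of the window of radius $\rho$.
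\end{lemma}
\begin{proof}
By~\eqref{eq:home}, the atoms before the window of radius $\rho$ have total probability at most $2^{-\rho}$, and those after it at most $2e\,2^{-\rho}$. The law $\nu_t^{(\rho)}$ of a sample conditioned to lie in the window is determined by the contents of the window. Put $\lambda_0=0$ and
\[
\lambda_\rho(x)=\max\bigl\{\lambda_{\rho-1}(x),\ (1-8\cdot2^{-\rho})\,\nu_t^{(\rho)}(x)\bigr\}.
\]
Then $\lambda_\rho$ increases to $\nu_t$ and has total mass at least $1-8\cdot2^{-\rho}$. Give the outcome $(\rho,x)$ probability $\lambda_\rho(x)-\lambda_{\rho-1}(x)$.
\end{proof}

In rounds $1,\dots,r-1$ we answer queries in this way, and we also reveal each window with its contents. We call this information the \emph{record}.

\subsection{The Hard Distribution}

If $y\ell>e^q$, decrease $h$ until $y\ell=e^q$. This preserves $S$ and the inequality $\ell\ge q$, and it cannot increase $N_r$. So we may assume $e^{q-s}=y\ell$. Set
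\[
\gamma=10^{-4},\qquad k=\lceil1+s/r\rceil,\qquad m=2^f\in\Bigl(\frac{\gamma S}{2k},\frac{\gamma S}k\Bigr],\qquad M=m\eps^2,
\]
where $f$ is an integer. Since $k\le2q$, we have $M\ge\gamma C_0q/4$. Hence $M/q$ and $M/k$ are as large as we wish.

Let $F(p)=p(6+\log(M/p))$, and let $p$ be the largest integer in $[1,k]$ with $F(p)\le F(1)+s/4$. Set
\[
w=\log(M/p),\qquad\Lambda=e^w/w,\qquad L=(k+1)m^{r-1}.
\]
Then $w$ is large, and $w+7\le\Lambda$.

For $0\le j\le r-1$, let $d_j=m^{r-1-j}$. Let $f_0=0$, and let $f_j=f$ for $j\ge1$. \emph{Level} $j$ occupies the cells $a_j+id_j$ for $0\le i<f_j+k$. Its \emph{core} is the set of integers
\[
C_j=[\,a_j+f_jd_j,\ a_j+(f_j+k)d_j\,).
\]
Here $a_0=1$, and $a_{j+1}$ is uniform in $C_j$. The \emph{block} of a position $a\in C_j$ is $[a,a+d_j)$. Since $f+k+1\le m$, the block of $a_j\in C_{j-1}$ contains level $j$ and the blocks of all positions in $C_j$. It therefore contains all later levels.

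The last core $C_{r-1}$ consists of $k$ consecutive occupied cells. We make a uniformly random set of $p$ of them \emph{heavy}, with independent pairs $(v_i,w_i)$ uniform in $[0,\Lambda/2]\times[w,w+6]$. Every other occupied cell gets the pair $(0,\log2)$.

\begin{proposition}
Every instance in this distribution satisfies~\eqref{eq:valid}.
\end{proposition}
\begin{proof}
We first show $s+y\le19r\,pw$. If $p=k$, then $pw\ge s/r$. If $p<k$, then $pw\ge F(p)/2\ge F(p+1)/4\ge s/16$. Next, $S^r\ge\eps^{-2}\ell(1+s/r)^r$ and $k\le2(1+s/r)$, so $M\ge\frac\gamma4(\eps^{2r-2}\ell)^{1/r}$. As $M\ge\max\{2q,4/\gamma\}$, this gives $e^y\le M+M^{2r}\le M^{3r}$. Hence $pw\ge\log M\ge y/(3r)$, and the inequality follows.

Since $k\ge1+s/r$, we have $km^r\eps^2\le\gamma^r(s+y)\ell$. Therefore
\[
(L+1)\Lambda\le3km^{r-1}\cdot\frac M{pw}\le57r\gamma^r\ell\le\ell.
\]

Similarly, $m^r\eps^2\le\gamma^re^{q-s}\frac{1+s/y}{1+s/r}\le r\gamma^re^{q-s}$. At most $rk+(r-1)f$ of the cells $1,\dots,L$ are occupied, where $rk\le2r+s$. The heavy weights sum to at most $F(p)\le6+\log M+s/4$. So
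\[
\log2+\sum_iw_i\le\log(m^r\eps^2)+r\log4+\bigl(\log2+\tfrac14\bigr)s+7\le q+\log\bigl(r(4\gamma)^r\bigr)+7\le q.\qedhere
\]
\end{proof}

\subsection{The First $r-1$ Rounds}

Fix an $r$-round algorithm, and let $n_j$ be the number of its queries in round $j$. A position $a\in C_j$ is \emph{exposed} if its block meets a window revealed in rounds $1,\dots,j$. Let $\G_0$ be the sure event. For $1\le j\le r-1$, let $\G_j$ be the event that $\G_{j-1}$ holds, at most half of $C_j$ is exposed, and
\begin{itemize}
\item $a_{j+1}$ is not exposed, if $j\le r-2$;
\item at most half of the heavy cells are exposed, if $j=r-1$.
\end{itemize}

\begin{proposition}\label{prop:hide}
$\Prob[\G_{j-1}\setminus\G_j]=O(\E[n_j]/(km))$.
\end{proposition}
\begin{proof}
Condition on the algorithm's coins, on $a_0,\dots,a_{j-1}$, on the record of the first $j-1$ rounds, and on $\G_{j-1}$. This fixes the queries of round $j$. The cells outside the block of $a_j$ are determined by $a_0,\dots,a_{j-1}$. So by Lemma~\ref{lem:local}, the record has the same likelihood for all instances in which $a_j$ is not exposed. Hence $a_j$ is uniform on a set of at least $kd_{j-1}/2=kmd_j/2$ positions. It is independent of the arrangement of the later levels and heavy cells relative to $a_j$, and we fix that arrangement too.

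Fix an offset $o\in[fd_j,(f+k)d_j)$, and put $a=a_j+o\in C_j$. Consider one query, with home cell $i^*$. We sum, over the values of $a_j$, the probability that its window meets the block of $a$. If $i^*<a$, then this probability is at most $8\cdot2^{-u}$, where $u$ is the number of occupied cells strictly between $i^*$ and $a$. There are three cases.
\begin{itemize}
\item If $a\le i^*$, then the probability is at most $\min\{1,\ 8\cdot2^{-(i^*-a-d_j)}\}$. These terms sum to $O(d_j)$.
\item If $a_j\le i^*<a$, then level $j$ gives $u\ge(a-i^*)/d_j-1$. These terms sum to $O(d_j)$.
\item If $i^*<a_j$, put $i'=\max\{i^*,\min C_{j-1}\}$. Level $j-1$ and the first $f$ cells of level $j$ give $u\ge(a_j-i')/d_{j-1}-1+f$. These terms sum to $O(2^{-f}d_{j-1})=O(d_j)$.
\end{itemize}
Windows from earlier rounds miss the block of $a_j$, and so they miss the block of $a$. Thus $a$ is exposed with probability $O(n_j/(km))$. This holds for every offset, including those of $a_{j+1}$ and of the heavy cells. Markov's inequality finishes the proof.
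\end{proof}

\subsection{The Last Round}

Condition on the coins, on $a_0,\dots,a_{r-1}$, and on the whole record, and suppose that $\G_{r-1}$ holds. Call the unexposed heavy cells \emph{hidden}, and let $p'\ge p/2$ be their number. By Lemma~\ref{lem:local}, they form a uniformly random $p'$-subset of the unexposed cells of $C_{r-1}$, of which there are at least $k/2$. Their pairs $(v_i,w_i)$ still have the original law. Let $g(x)$ be the number of hidden cells $i$ with $x_i\le x$.

\begin{proposition}\label{prop:var}
For every fixed $t$, the conditional expectation of $\Var_t(g)$ is $O(p^2/(kM))$.
\end{proposition}
\begin{proof}
For a hidden cell $i$, let $\psi_i=\min\{\pi_t(x_i),1-\pi_t(x_i)\}$. We first bound $\psi_i$ in terms of $z_i$.

If $z_i\ge0$, then $tx_i\le2\Lambda$, and so $tx_i'\le1$. This gives $\psi_i\le2e\,\nu_t(x_i')=2e\cdot e^{-z_i}\nu_t(x_i)$. If $z_i<0$, then $tx_i>1$, and so every larger atom $x_j$ has $z_j\le\Lambda-e^{\Lambda/2}/2\le-\log2$. This gives $\psi_i\le2\nu_t(x_i)\le2e^{z_i}$.

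Let $i^\circ$ be the cell of $C_{r-1}$ nearest to $i^*$. We claim that
\begin{equation}\label{eq:psi}
\E[\psi_i\mid i\text{ is hidden}]=O\bigl(e^{-w}\,2^{-|i-i^\circ|}\bigr).
\end{equation}
For $i<i^*$ this follows from~\eqref{eq:home}. For $i>i^*$ we have $z_i\ge w-1$. Also $\nu_t(x_i)=O(2^{-(i-i^\circ)})$, because all cells from $i^\circ$ to $i$ are occupied. For $i=i^*$ we average over $v_i$. Write $z_i=b-\xi$, where $\xi=tx_i$, and where $b=w_i+tx_i'\ge w$ does not depend on $v_i$. As $\log\xi$ is uniform on an interval of length $\Lambda/2$,
\[
\E\,e^{-|z_i|}\le e^{1-w}+\frac2\Lambda\int_1^\infty e^{-|b-\xi|}\,\frac{d\xi}\xi=O\Bigl(e^{-w}+\frac1{\Lambda w}\Bigr)=O(e^{-w}).
\]
This proves~\eqref{eq:psi}.

By the triangle inequality for standard deviations and Cauchy--Schwarz,
\[
\Var_t(g)\le\Bigl(\sum_{i\text{ hidden}}\sqrt{\psi_i}\Bigr)^2=O\Bigl(\sum_{i\text{ hidden}}2^{|i-i^\circ|/2}\,\psi_i\Bigr).
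\]
Each cell is hidden with probability at most $2p/k$, and $e^{-w}=p/M$. Now apply~\eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Keep the conditioning above. Let $\omega$ be the random instance, and obtain $\omega'$ by adding $\delta=6\eps/p'$ to $w_i$ in each hidden cell. This multiplies $c_x$ by $e^{\delta g(x)}$. We compare the two instances in three ways.

First, the laws of $\omega$ and $\omega'$ are within total variation distance $p'\delta/6\le0.1$.

Second, the largest atom has $g=p'$, and it has probability at least $1/2$ under $\nu_0$. By Jensen's inequality, $Q(\omega')/Q(\omega)=\E_0e^{\delta g}\ge e^{3\eps}$. So no output is correct for both instances.

Third, by Fact~\ref{f:kl} and Proposition~\ref{prop:var}, the expected Kullback--Leibler divergence between the answers in round $r$ is
\[
O\bigl(n_r\,\delta^2p^2/(kM)\bigr)=O\bigl(n_r/(km)\bigr).
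\]

Let $\alpha(\cdot)$ be the probability that the last round ends in a correct output, as a function of the instance. By Pinsker's inequality, $\E[\alpha(\omega)+\alpha(\omega')]\le1+O(\sqrt{n_r/(km)})$. Also $\E\alpha(\omega')\ge\E\alpha(\omega)-0.1$. Hence $\E\alpha(\omega)\le0.55+O(\sqrt{n_r/(km)})$.

Let $N=\E[n_1+\dots+n_r]$. Removing the conditioning, Proposition~\ref{prop:hide} and Jensen's inequality bound the success probability by
\[
0.55+O\bigl(N/(km)\bigr)+O\bigl(\sqrt{N/(km)}\bigr).
\]
For this to reach $0.7$ we need $N=\Omega(km)=\Omega(S)$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
The bound $N_r=\Omega(N_*)$ is due to~\cite{GLY26}. In our setting it follows from Theorem~\ref{thm:instance}(b) and Proposition~\ref{prop:D} below. If $\ell<q$, then $S=O(N_*)$ by Fact~\ref{f:S}. If $\ell\ge q$, then either $S<C_0N_*$ or Theorem~\ref{thm:lower} applies.
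\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The upper bounds follow from Theorem~\ref{thm:main} and Fact~\ref{f:S}. If $\log\ell\ge q$, then $s=0$ and $S^r=\eps^{-2}e^q$. If $\log\ell\le q/2$, then $y\le q$ and $s\ge q/2-\log q\ge q/8$. In that case $S^r=\eps^{-2}\ell(s+y)(1+s/r)^{r-1}\ge\eps^{-2}\ell\,(q/8r)^r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
If $\ell\le q$, then one round suffices and the stated expression is $\Theta(1)$. Otherwise put $E=\min\{q,\log\ell\}$. By Fact~\ref{f:S}, $N_r\le N$ forces $e^{E/r}=O(N)$, that is, $r=\Omega(E/\log N)$. Conversely, take $r=2+\lfloor2E/\log N\rfloor\le2q$. Then Fact~\ref{f:S} gives $rS=O(q(\eps^{-2}e^E)^{1/r})=O(\sqrt{N_*N})$. So $N_r\le N$ once $N/N_*$ is large enough.
\end{proof}

\section{The Annealing Distance and the Instance-Optimal Algorithm}\label{sec:instance}

Let $d(a,b)$ be the total variation distance between $\nu_a$ and $\nu_b$. By Fact~\ref{f:tv}, it increases as $[a,b]$ grows. So a shortest sequence of steps can be built greedily: $t_0=0$, and $t_i$ is the largest $t\le T$ with $d(t_{i-1},t)\le1/2$. The first $D-1$ steps have $d(t_{i-1},t_i)=1/2$, and we call them \emph{full}. Any interval $[a,b]$ with $d(a,b)>1/2$ contains one of $t_1,\dots,t_{D-1}$ in its interior.

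\begin{proof}[Proof of Theorem~\ref{thm:instance}(a)]
We may assume $r\le\log_2(8R)$, since otherwise we use fewer rounds. Let $m=\lceil(8R)^{1/r}\rceil$, so that $8R\le m^r\le(8R)^2$.

To \emph{survey} a point, we draw $O(\log(8R))$ samples there and form the empirical version $\hat\pi_t$ of $\pi_t$. For surveyed points $a<b$, put $\hat d(a,b)=\max_x(\hat\pi_a(x)-\hat\pi_b(x))$. In round $1$, cut $[0,T]$ into $m^2$ pieces of equal length, and survey their endpoints. In each of rounds $2,\dots,r-1$, cut every piece with $\hat d>0.6$ into $m$ pieces of equal length, and survey the new endpoints.

At most $m^r+1$ points are surveyed. The empirical distribution function of $n$ samples has uniform error above $\xi$ with probability at most $2e^{-2n\xi^2}$~\cite{Mas90}. So by Fact~\ref{f:tv}, with probability $1-(8R)^{-4}$ we have $|\hat d-d|\le0.05$ for all surveyed pairs. Suppose this holds.

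Then at most $D-1$ pieces are cut in each later round. The surveys therefore cost
\[
O\bigl((m^2+rDm)\log(8R)\bigr)=O\bigl(D^2+r^2R^{2/r}\log^2R\bigr).
\]
A piece of length at most $2\ell/m^r\le1/(4q)$ has width at most $1/2$ by Fact~\ref{f:basic}, and so it has $d<1/2$. Hence after round $r-1$, all consecutive surveyed points have $\hat d\le0.6$.

Starting from $0$, repeatedly step to the farthest surveyed point within $\hat d\le0.6$ of the current one. (If there is none, step to the next surveyed point.) Any two consecutive steps span an interval with $d>1/2$, so the number $D'$ of steps is at most $2D$. Each step has $d\le0.65$, and so $e^\kappa\le9$ by Fact~\ref{f:tv}. Giving each step count $\lceil D'\eps^{-2}\rceil$ yields $v\le8\eps^2$. The PPE in round $r$ then uses $O(D^2\eps^{-2})$ samples.

If the surveys are inaccurate, the total cost is still $O(R^4\eps^{-2})$. This adds only $O(\eps^{-2})$ to the expectation.
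\end{proof}

The general lower bound of~\cite{GLY26} tilts one particular instance by a function that has a large change in mean and a small variance at every temperature. We show that every instance has such a function.

\begin{proof}[Proof of Theorem~\ref{thm:instance}(b)]
Let $K=D-1\ge1$. For $1\le i\le K$, let $\theta_i=\phi(t_{i-1},t_i)/(t_i-t_{i-1})$. These values are nonincreasing by concavity, and $\pi_{t_{i-1}}(\theta_i)-\pi_{t_i}(\theta_i)=1/2$ by Fact~\ref{f:tv}. Let $g(x)$ be the number of indices $i$ with $\theta_i\le x$. Then $\E_0g-\E_Tg\ge K/2$.

We claim that
\[
\pi_{t_i}(x)\le\tfrac12\,\pi_{t_{i-1}}(x)\ \text{ for }x\ge\theta_i,\qquad
1-\pi_{t_{i-1}}(x)\le\tfrac12\,(1-\pi_{t_i}(x))\ \text{ for }x\le\theta_i.
\]
Both inequalities are clear at $x=\theta_i$. They extend to the stated ranges because $\nu_{t_i}(x)/\nu_{t_{i-1}}(x)$ decreases in $x$. Now let $t\in[t_{j-1},t_j]$. Iterating gives $\pi_t(\theta_i)\le2^{-(j-i)}$ for $i<j$, and $1-\pi_t(\theta_i)\le2^{-(i-j)}$ for $i>j$. Hence $\sqrt{\Var_t(g)}\le\sum_i2^{-|i-j|/2}<6$.

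Let $\delta=8\eps/K$, and define a second instance by $c_x'=c_xe^{-\delta g(x)}$. By Hoeffding's lemma and Jensen's inequality,
\[
\log\frac{Q'}Q=\log\E_0e^{-\delta g}-\log\E_Te^{-\delta g}\le-\frac{\delta K}2+\frac{(\delta K)^2}8\le-3\eps.
\]
Since $g$ is nondecreasing, the mean at $t=0$ does not increase either. So the second instance is valid and has the same support, and no output is correct for both instances.

The two transcripts therefore have total variation distance at least $0.4$, and Kullback--Leibler divergence $\Omega(1)$. By Fact~\ref{f:kl} and the chain rule, this divergence is at most $36\delta^2$ times the expected number of samples on the original instance.
\end{proof}

It remains to find the largest possible value of $D$. The upper bound below uses the convexity argument of~\cite{SVV09}.

\begin{proposition}\label{prop:D}
Among all instances with parameters $q$ and $h$, the maximum of $(D-1)^2$ is $\Theta(q\min\{q,\ell\})$. Among integer-valued instances, it is $\Theta(q\min\{q,\log(1+h^2/q)\})$.
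\end{proposition}
\begin{proof}
By Fact~\ref{f:tv}, a full step has width at least $\log2$ and curvature at least $\log(4/3)$. The first bound gives $D=O(q)$. By the second bound, Fact~\ref{f:basic} and Cauchy--Schwarz, at most $2\sqrt{q\log(h/h_0)}$ full steps end at a point with $\phi'\ge h_0$, for any $0<h_0\le h$.

In general, take $h_0=1/2$. No full step starts at a point with $\phi'<1/2$, because $\nu_t(0)>1/2$ from there on. In the integer case, take $h_0=\min\{h,\sqrt q\}$. Here $\phi'(t)=\sum_{x\ge1}\pi_t(x)$, so each full step lowers $\phi'$ by at least $1/2$. At most $2h_0+1$ further full steps remain. This proves the upper bounds.

For the lower bounds, take values $0=x_0<\dots<x_n$. Put $\tau_n=0$ and $\tau_{i-1}=\tau_i+6/(x_i-x_{i-1})$, and let $T=\tau_0$. Choose the weights so that $x_{i-1}$ and $x_i$ are equally likely at $(\tau_i+\tau_{i-1})/2$. Under $\nu_{\tau_i}$, probabilities fall by a factor of at least $e^3$ with each step away from $x_i$. So $\nu_{\tau_i}(x_i)>0.9$, and hence $D-1\ge n$. Since $\nu_{\tau_{i-1}}(x_i)<\nu_{\tau_i}(x_i)$, Fact~\ref{f:basic} gives $\phi(\tau_i,\tau_{i-1})\le6x_i/(x_i-x_{i-1})$.

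Now let the positive values be $2^j(b+i)$, for $0\le j<J$ and $0\le i<b$. Then $n=bJ$, all values are below $b2^J$, and $\log Q\le12b^2J$. Suppose $q\ge12$, and choose the parameters as follows.
\begin{itemize}
\item In the general case, take $J=\lfloor\min\{\log_2h,\,q/12\}\rfloor$ and $b=\lfloor\sqrt{q/(12J)}\rfloor$, and divide all values by $b$.
\item In the integer case with $h\ge\sqrt q$, take $J=\lfloor\min\{\log_2(2h/\sqrt q),\,q/12\}\rfloor$, with the same formula for $b$.
\item In the integer case with $4\le h<\sqrt q$, take $J=1$ and $b=\lfloor h/4\rfloor$.
\end{itemize}
In all remaining cases the claimed bound is $\Theta(1)$. The instance with $c_0=1$, $c_1=3$, $\bmax=0$ and $\bmin=-\infty$ then suffices, as it has $D\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Combine Theorem~\ref{thm:instance} with Proposition~\ref{prop:D}. Here $R\le q^2$, and $q\log(1+h^2/q)=\Omega(\min\{h^2,q\})$. With $r=\Theta(\log q)$, the additive term in Theorem~\ref{thm:instance}(a) is $O(\log^4q)$, which is absorbed. If $h\ge q^c$ with $0<c\le1/2$, then it is absorbed for any fixed $r>2/c$.
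\end{proof}

\section{Applications}\label{sec:apps}

In many counting problems the mean Hamiltonian decays exponentially in $t$. This keeps $D$ well below its worst case.

\begin{proposition}\label{prop:decay}
If $\phi'(t)\le Be^{-t}$ for all $t$, then $D^2=O(h\log(2+B/h))$.
\end{proposition}
\begin{proof}
By Fact~\ref{f:basic} and Cauchy--Schwarz, an interval $[a,b]$ contains at most $2\sqrt{(b-a)\phi'(a)}$ full steps. Let $t^*=\log(2+B/h)$. Apply this bound to $[0,t^*]$ and to each interval $[t^*+j,\,t^*+j+1]$, on which $\phi'\le he^{-j}$. No full step starts beyond $t^*+\log(2h)$, so only $O(\log h)$ full steps straddle an endpoint. In total $D=O(\sqrt{ht^*}+\sqrt h+\log h)$.
\end{proof}

Consider a graph with $n$ vertices and $m$ edges. In each model below we anneal the activities down to zero, and we apply Theorem~\ref{thm:instance}(a) with three rounds. Each resulting bound is a factor $\log n$ below $q\eps^{-2}\log h$. A schedule designed for the model could exploit the same decay; the point is that the black-box algorithm finds the saving unaided.

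\paragraph{Hard-core model.} With constant fugacity $\lambda$, take $h=n$ and $q=O(n)$. A vertex is occupied with probability at most $\lambda e^{-t}$, so $B=\lambda n$. Thus $O(n\eps^{-2})$ samples suffice.

\paragraph{Monomer-dimer model.} With constant edge weight $\lambda$, we have $Q\le\prod_v(1+\lambda\deg v)$. Take $q=O(n\log(2+m/n))$, $h=n$ and $B=\lambda m$. Thus $O(n\eps^{-2}\log(2+m/n))$ samples suffice.

\paragraph{Ferromagnetic Ising model.} Let the vertex activities satisfy $\lambda_v\le1-\delta$. Following~\cite{HKL26}, let a $+1$ spin at $v$ contribute $\eta\log(1/\lambda_v)\ge1$ to the Hamiltonian, where $\eta=-1/\log(1-\delta)$, and take $q=n$. It is shown in \cite[Appendix~C]{HKL26} that the probability of spin $+1$ at a vertex is at most its activity. At parameter $t$ this activity is at most $\lambda_ve^{-t}$. So we may take $B,h=O_\delta(n)$, and $O_\delta(n\eps^{-2})$ samples suffice.

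\appendix
\section{Facts about the Partition Ratio Function}\label{sec:facts}

The first four facts are standard; compare \cite{Hub15,HK24,HKL26}. We exclude the trivial instance that is supported on $\{0\}$.

\begin{fact}\label{f:basic}
The function $\phi$ is increasing and concave, with $\phi'(t)=\E_tX$. For all real $a,b$,
\[
\nu_b(x)=\nu_a(x)\,e^{\phi(a,b)-(b-a)x},\qquad\E_ae^{-(b-a)X}=e^{-\phi(a,b)}.
\]
For finite $0\le a<b\le T$, we have $\phi(a,b)\le2q\len(a,b)$ and
\[
0\le\kappa(a,b)\le\min\Bigl\{\phi(a,b),\ \ \tfrac{b-a}2\bigl(\phi'(a)-\phi'(b)\bigr),\ \ \phi(a,b)\log\tfrac{\phi'(a)}{\phi'(b)}\Bigr\}.
\]
\end{fact}
\begin{proof}
The identities are direct computations, and $\phi''=-\Var_tX$. Concavity gives $(t+q/h)\phi'(t)\le\phi(t)+q\le2q$, which integrates to the bound on the width. Let $w_1\ge w_2$ be the widths of the two halves of $[a,b]$. Then $\kappa=w_1-w_2$, where $w_1\le\frac{b-a}2\phi'(a)$ and $w_2\ge\frac{b-a}2\phi'(b)$. The last bound follows from $1-w_2/w_1\le\log(w_1/w_2)$.
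\end{proof}

\begin{fact}\label{f:tv}
The function $\pi_t(x)$ is nonincreasing in $t$. For finite $a<b$, we have $d(a,b)=\max_x(\pi_a(x)-\pi_b(x))$, and the maximum is attained at $x=\phi(a,b)/(b-a)$. Moreover,
\[
d(a,b)\le1-e^{-\phi(a,b)},\qquad(1-d(a,b))^2\le e^{-\kappa(a,b)}\le1-d(a,b)^2.
\]
\end{fact}
\begin{proof}
The ratio $\nu_b(x)/\nu_a(x)$ decreases in $x$, equals $1$ at the stated point, and is at most $e^{\phi(a,b)}$. The last two inequalities are the usual bounds for the Hellinger affinity $\sum_x\sqrt{\nu_a(x)\nu_b(x)}=e^{-\kappa(a,b)/2}$.
\end{proof}

\begin{fact}\label{f:tail}
If $T>q$, then $O(\eps^{-2})$ samples from $\nu_q$ estimate $e^{-\phi(q,T)}$ to relative error $\eps/4$ with probability $0.99$.
\end{fact}
\begin{proof}
Positive values of $X$ are at least $1$, so $e^{-\phi(q)}\le\nu_0(0)+e^{-q}\le2e^{-\phi(T)}$. Under $\nu_q$, the variable $e^{-(T-q)X}\in[0,1]$ therefore has mean $e^{-\phi(q,T)}\ge1/2$. (For $T=\infty$ this variable is the indicator of $X=0$.) Apply Chebyshev's inequality.
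\end{proof}

\begin{fact}\label{f:kl}
Suppose $0\le g\le1/|\delta|$, and let $\nu_t'$ arise from the weights $c_xe^{\delta g(x)}$. Then $\mathrm{KL}(\nu_t\,\|\,\nu_t')\le\delta^2\Var_t(g)$.
\end{fact}
\begin{proof}
The divergence equals $\log\E_te^{\delta(g-\E_tg)}$, and $e^x\le1+x+x^2$ for $|x|\le1$.
\end{proof}

\begin{fact}\label{f:S}
The quantity $S$ of Theorem~\ref{thm:main} satisfies
\[
\bigl(\eps^{-2}\min\{\ell,e^q\}\bigr)^{1/r}\le S\le2\min\bigl\{(\eps^{-2}e^q)^{1/r},\ (1+2q/r)(\eps^{-2}\ell)^{1/r}\bigr\}.
\]
\end{fact}
\begin{proof}
We have $y\ge1$ and $e^{q-s}=\min\{y\ell,e^q\}$, which gives the lower bound. The first upper bound follows from $(1+s/r)^{r-1}(1+s/y)\le r(1+s/r)^r\le re^s$. It implies the second when $\ell>e^q$. Otherwise $s,y\le2q$, and
\[
S^r\le\eps^{-2}\ell(s+y)(1+s/r)^{r-1}\le2r\,\eps^{-2}\ell\,(1+2q/r)^r.\qedhere
\]
\end{proof}

\end{document}
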